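\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\Ds{(-\Delta)^{s}}
\def\Ht{\widetilde H^s(\Omega)}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of the Lewy--Stampacchia inequality\\ for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
We give a short proof of the theorems of Musina, Nazarov and Sreenadh on the obstacle problem
for $\Ds$, $s\in(0,1)$, in a bounded domain. The Lewy--Stampacchia inequality under local
assumptions follows from one test function and the sign condition $\langle\Ds v,v^+\rangle\ge0$.
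We also correct a misplaced term in the original statement.
\end{abstract}

\section{Introduction}

Fix $s\in(0,1)$ and a bounded domain $\Omega\subset\R^n$, $n\ge1$. The data of the obstacle
problem are a measurable function $\psi$ on $\Omega$ and a functional $f\in\Ht'$. Whenever the set
$$
K^s_\psi=\{v\in\Ht~|~v\ge\psi\ \text{ a.e. in }\Omega\}
$$
is nonempty, as we assume throughout, exactly one function $u$ satisfies
\begin{equation*}\tag{$\mathcal P(\psi,f)$}
u\in K^s_\psi~,\qquad \langle\Ds u-f,v-u\rangle\ge0\quad\forall v\in K^s_\psi .
\end{equation*}
One wants to know when $u$ also solves the free boundary problem
\begin{equation}
\label{eq:problem}
\begin{cases}
u\ge\psi,\quad \Ds u\ge f&\text{in $\Omega$}\\
\Ds u=f&\text{in $\{u>\psi\}$}\\
u=0&\text{in $\R^n\setminus\overline\Omega$,}
\end{cases}
\end{equation}
which was studied for $\Omega=\R^n$ and smooth obstacles by Silvestre \cite{Sil}.

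The main point is an upper bound on $\Ds u-f$, of the type found by Lewy and Stampacchia
\cite{LS} for $s=1$. Nonlocal versions are in \cite{SV,LR}, and a probabilistic one is in
\cite{Kl}. The abstract theorems of Mosco \cite{Mo} and of Gigli and Mosconi \cite{GM} have short
proofs, but they need the upper bound to be an element of the dual of the energy space.

Musina, Nazarov and Sreenadh \cite{MNS} require only a locally finite measure, and they impose
no condition on $\partial\Omega$. Their proof solves a penalized equation, mollifies the obstacle
in a larger domain and then shrinks that domain. It relies on a stability theorem for obstacles in
$H^s$ and on the strong maximum principle. We prove their results without any of these steps.

Let $\omega_f\in\Ht$ be the solution to $\Ds\omega_f=f$ in $\Ht'$, and put
$$
\psi_f=(\psi-\omega_f)^+\quad\text{in $\Omega$},\qquad \psi_f=0\quad\text{in $\R^n\setminus\Omega$}.
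$$

\begin{Theorem}
\label{T:1}
Let $u$ solve $\mathcal P(\psi,f)$, and suppose that
\begin{itemize}
\item[$A1)$] $\psi_f\in\Ht$;
\item[$A2)$] the distribution $\Ds\psi_f$ is a locally finite signed measure on $\Omega$.
\end{itemize}
Then $0\le\Ds u-f\le(\Ds\psi_f)^+$ as distributions on $\Omega$. If moreover
\begin{itemize}
\item[$A3)$] $(\Ds\psi_f)^+\in L^p_{\rm loc}(\Omega)$, where $1\le p\le\infty$,
\end{itemize}
then $u$ solves (\ref{eq:problem}). More precisely,
\begin{itemize}
\item[$i)$] $\Ds u-f\in L^p_{\rm loc}(\Omega)$;
\item[$ii)$] $0\le\Ds u-f\le(\Ds\psi_f)^+$ a.e. in $\Omega$;
\item[$iii)$] $\Ds u-f=0$ a.e. in $\{u>\psi\}$.
\end{itemize}
\end{Theorem}

This is \cite[Theorems 1.1 and 5.1]{MNS}, with one correction. There $A2)$, $A3)$ and the
upper bound are printed with $\Ds\psi_f-f$ in place of $\Ds\psi_f$. Since
$\Ds\psi_f=\Ds(\omega_f+\psi_f)-f$, the datum $f$ is then subtracted twice, and the printed
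statement is false. The proof in \cite{MNS} begins by reducing to $f=0$, and what this reduction
yields is Theorem \ref{T:1}. In Remark \ref{R:printed} we give a counterexample, and we recover
the printed statement for $f\le0$.

The second result is \cite[Theorem 1.2]{MNS}.

\begin{Theorem}
\label{T:2}
Let $\Omega$ be Lipschitz and satisfy the exterior ball condition. Let $f\in L^p(\Omega)$ with
$p\ge1$, $p>n/2s$, and let $\psi\in C^0(\overline\Omega)$ be nonpositive on $\partial\Omega$.
Then the solution $u$ to $\mathcal P(\psi,f)$ belongs to $C^0(\R^n)$ and solves (\ref{eq:problem}).
\end{Theorem}

We push $u$ down by $\eps\f$ and cut the result at the obstacle. This competitor is not new.
Cutting at the obstacle underlies the proof of \cite[Theorem 2.4]{GM}, and similar truncations
go back to Mignot \cite{Mi}. The closest argument is that of Ouyang, Spector and Stockdale
\cite[Section 5]{OSS}, who use this perturbation for the zero obstacle on $\R^n$, with a
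right-hand side that is a function; see also \cite[Lemma 4.5]{GuM}. In \cite{OSS} the error term
is absorbed into the energy of the truncation by a quadratic estimate.

Our contribution consists of three observations. First, the upper bound needs no energy
estimate: $\Ds\f$ is a bounded function, so the sign of $\langle\Ds v,v^+\rangle$ is enough.
Second, the measure $(\Ds\psi_f)^+$ has to be integrated only against $\f$, so local assumptions
suffice and the problem never has to be approximated. Third, the same inequality gives $iii)$.
The upper bound is then the single line (\ref{eq:chain}).

Theorem \ref{T:1} uses only Section \ref{S:truncations}. Section \ref{S:dependence} serves
Theorem \ref{T:2}, for which we keep the outline of \cite{MNS} and, as is done there, quote the
boundary regularity for the linear Dirichlet problem.

\bigskip
{\small
\noindent{\bf Notation.}
Functions are real valued; $\vee$ and $\wedge$ denote maximum and minimum, and $v^\pm=(\pm v)\vee0$.
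For $v,w\in H^s(\R^n)$ we have
\begin{equation}
\label{eq:form}
\langle\Ds v,w\rangle=c_{n,s}\iint\limits_{\R^n\times\R^n}
\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{n+2s}}\,dxdy
\end{equation}
with $c_{n,s}>0$, and $H^s(\R^n)$ consists of the $v\in L^2(\R^n)$ for which this integral is
finite when $w=v$; see \cite[Section 3]{DPV}. We write $\|v\|^2=\langle\Ds v,v\rangle$. This is a
Hilbert norm on
$$
\Ht=\{v\in H^s(\R^n)~|~v=0\ \text{ a.e. in }\R^n\setminus\overline\Omega\}.
$$
The norm in $L^q$ is $\|\cdot\|_q$. Inequalities between functionals or measures are meant in the
sense of distributions on $\Omega$. If $\f\in C^\infty_0(\R^n)$, then $\Ds\f$ is a bounded
function, because its Fourier transform $|\xi|^{2s}\widehat\f$ is integrable.
\par}

\section{Truncations}
\label{S:truncations}

The first lemma is well known.

\begin{Lemma}
\label{L:sign}
Let $v\in H^s(\R^n)$, $m\ge0$ and $z=(v-m)^+$. Then $z\in H^s(\R^n)$ and
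$\langle\Ds v,z\rangle\ge\|z\|^2\ge0$.
\end{Lemma}

\proof
We have $0\le z\le|v|$. Since $t\mapsto(t-m)^+$ is nondecreasing and $1$-Lipschitz,
$$
(z(x)-z(y))^2\le(v(x)-v(y))(z(x)-z(y))\le(v(x)-v(y))^2 .
$$
Insert this in (\ref{eq:form}).
\QED

The next lemma is a weak form of the fact that $\Ds u\le\Ds\Psi$ where $u$ touches $\Psi$ from
above. It is in the spirit of Kato's inequality, compare with \cite{BP}.

\begin{Lemma}
\label{L:touch}
Let $u,\Psi\in H^s(\R^n)$ with $\Psi\le u$ a.e. For $0\le\f\in C^\infty_0(\Omega)$ and $\eps>0$ put
\begin{equation}
\label{eq:test}
\f_\eps=\Big(\f-\frac{u-\Psi}{\eps}\Big)^+ .
\end{equation}
Then $\f_\eps\in\Ht$, $0\le\f_\eps\le\f$, and
$$
\langle\Ds u,\f_\eps\rangle\le\langle\Ds\Psi,\f_\eps\rangle+C_\f\,\eps,
\qquad C_\f=\int_\Omega\f\,|\Ds\f|\,dx .
$$
\end{Lemma}

\proof
The bounds on $\f_\eps$ are clear. Since $\eps\f_\eps$ is the positive part of $\Psi+\eps\f-u$,
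Lemma \ref{L:sign} gives $\f_\eps\in\Ht$ and $\langle\Ds(\Psi+\eps\f-u),\f_\eps\rangle\ge0$.
Finally, $\langle\Ds\f,\f_\eps\rangle\le C_\f$.
\QED

We will insert such truncations into distributional inequalities, which is justified as follows.

\begin{Lemma}
\label{L:moll}
Let $T\in\Ht'$, $\f\in C^\infty_0(\Omega)$ and $z\in\Ht$ with $0\le z\le\f$.
\begin{itemize}
\item[$i)$] If $T\le\mu$ for a Radon measure $\mu\ge0$ on $\Omega$, then
$\langle T,z\rangle\le\int_\Omega\f\,d\mu$.
\item[$ii)$] If $0\le h\le T$ with $h\in L^1_{\rm loc}(\Omega)$, then
$\int_\Omega hz\,dx\le\langle T,z\rangle$.
\end{itemize}
\end{Lemma}

\proof
Let $\rho_k\ge0$ be standard mollifiers. For large $k$ the smooth functions $z*\rho_k$ and
$\f*\rho_k$ are supported in a fixed compact subset of $\Omega$. Moreover, $z*\rho_k\to z$ in
$H^s(\R^n)$ and a.e., and $\f*\rho_k\to\f$ uniformly. For $i)$, let $k\to\infty$ in
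$\langle T,z*\rho_k\rangle\le\int_\Omega\f*\rho_k\,d\mu$. For $ii)$, apply Fatou's lemma to
$\int_\Omega h\,(z*\rho_k)\,dx\le\langle T,z*\rho_k\rangle$.
\QED

\section{Continuous dependence}
\label{S:dependence}

Both lemmata in this section are known, see \cite[Section 4]{MNS} for the estimates in them.
We include the short proofs.

\begin{Lemma}
\label{L:psi}
Let $u_i$ solve $\mathcal P(\psi_i,0)$, $i=1,2$. If $|\psi_1-\psi_2|\le m$ a.e. in $\Omega$ for a
constant $m$, then $|u_1-u_2|\le m$ a.e.
\end{Lemma}

\proof
Put $z=(u_1-u_2-m)^+\in\Ht$. Then $u_1-z=u_1\wedge(u_2+m)\in K^s_{\psi_1}$ and
$u_2+z\in K^s_{\psi_2}$. Hence $\langle\Ds u_1,z\rangle\le0\le\langle\Ds u_2,z\rangle$, and $z=0$ by
Lemma \ref{L:sign}. Now exchange the indices.
\QED

\begin{Lemma}
\label{L:linear}
If $\Omega$ and $f$ are as in Theorem \ref{T:2}, then $\omega_f\in C^0(\R^n)$.
\end{Lemma}

\proof
If $n<2s$, then $H^s(\R^n)\subset C^0(\R^n)$. Let $n\ge2s$. Ros-Oton and Serra
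\cite[Proposition 1.1]{RS} proved that $\omega_f\in C^s(\R^n)$ whenever $f\in L^\infty(\Omega)$ and
$\Omega$ is a bounded Lipschitz domain with the exterior ball condition. For $p<\infty$ bounded
functions are dense in $L^p(\Omega)$, so it suffices to show that $\|\omega_f\|_\infty\le C\|f\|_p$.

We use Stampacchia's method. Since $p>n/2s$, there is a finite $q$ with $\frac1p+\frac2q<1$ and
$\Ht\hookrightarrow L^q(\Omega)$. For $m\ge0$ put $z=(\omega_f-m)^+$ and $a(m)=|\{\omega_f>m\}|$.
By Lemma \ref{L:sign} and H\"older's inequality,
$$
c\|z\|_q^2\le\|z\|^2\le\int_\Omega fz\,dx\le\|f\|_p\|z\|_q\,a(m)^{1-\frac1p-\frac1q}.
$$
Thus $(k-m)^qa(k)\le M^qa(m)^\beta$ for $k>m\ge0$, where $M=\|f\|_p/c$ and
$\beta=q-\frac qp-1>1$. By \cite[Chapter II, Lemma B.1]{KS}, a nonnegative nonincreasing function
with this property vanishes at $2^{\beta/(\beta-1)}M\,a(0)^{(\beta-1)/q}$. As $a(0)\le|\Omega|$, we get
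$\omega_f\le C\|f\|_p$. The same applies to $-f$.
\QED

\section{Proof of the main results}
\label{S:main}

The function $u-\omega_f$ solves $\mathcal P(\psi-\omega_f,0)$, so we will reduce both theorems to
the case $f=0$. In that case
\begin{equation}
\label{eq:positive}
\Ds u\ge0\quad\text{in $\Omega$},\qquad u\ge0\quad\text{a.e. in $\R^n$}.
\end{equation}
Indeed, $\langle\Ds u,z\rangle\ge0$ for every nonnegative $z\in\Ht$, because $u+z\in K^s_\psi$.
Taking $z=u^-$ and applying Lemma \ref{L:sign} to $-u$, we get
$\|u^-\|^2\le-\langle\Ds u,u^-\rangle\le0$.

The upper bound comes from the following statement.

\begin{Theorem}
\label{T:measure}
Let $u$ solve $\mathcal P(\psi,0)$. Let $\Psi\in H^s(\R^n)$ satisfy $\psi\le\Psi$ a.e. in $\Omega$ and
$\Psi\le u$ a.e. in $\R^n$. If $\Ds\Psi\le\mu$ for a Radon measure $\mu\ge0$ on $\Omega$, then
$\Ds u\le\mu$.
\end{Theorem}

\proof
Take $0\le\f\in C^\infty_0(\Omega)$ and define $\f_\eps$ by (\ref{eq:test}). The function
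$u-\eps(\f-\f_\eps)=(u-\eps\f)\vee\Psi$ belongs to $K^s_\psi$. Using it in $\mathcal P(\psi,0)$, and
then applying Lemma \ref{L:touch} and Lemma \ref{L:moll}\,$i)$, we obtain
\begin{equation}
\label{eq:chain}
\langle\Ds u,\f\rangle\le\langle\Ds u,\f_\eps\rangle
\le\langle\Ds\Psi,\f_\eps\rangle+C_\f\,\eps\le\int_\Omega\f\,d\mu+C_\f\,\eps .
\end{equation}
Let $\eps\to0$.
\QED

\noindent{\bf Proof of Theorem \ref{T:1}}\\
Replacing $u,\psi$ by $u-\omega_f,\psi-\omega_f$ does not change $\psi_f$, so we assume $f=0$.
Then $\psi_f$ is $\psi^+$ extended by zero, and $\psi_f\le u$ a.e. in $\R^n$ by (\ref{eq:positive}).
Theorem \ref{T:measure} with $\Psi=\psi_f$ and $\mu=(\Ds\psi_f)^+$, together with
(\ref{eq:positive}), gives the first assertion. Under $A3)$, the Radon--Nikodym theorem shows that
the measure $\Ds u$ is a function $h$ with $0\le h\le(\Ds\psi_f)^+$. This proves $i)$ and $ii)$.

For $iii)$, fix $0\le\f\in C^\infty_0(\Omega)$. Take first $\Psi=\psi_f$ and $\eps=1$ in
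(\ref{eq:test}), so that $\f-\f_1=\f\wedge(u-\psi_f)$. Lemma \ref{L:moll}\,$ii)$ and the first
inequality in (\ref{eq:chain}) give
$$
\int_\Omega h\cdot\big(\f\wedge(u-\psi_f)\big)\,dx\le\langle\Ds u,\f-\f_1\rangle\le0 .
$$
Take next $\Psi=0$ in (\ref{eq:test}), so that $\f_\eps=\f$ on $\{u=0\}$. Lemma \ref{L:moll}\,$ii)$
and Lemma \ref{L:touch} give
$$
\int_{\Omega\cap\{u=0\}}h\f\,dx\le\int_\Omega h\f_\eps\,dx\le\langle\Ds u,\f_\eps\rangle\le C_\f\,\eps
\qquad\text{for all $\eps>0$.}
$$
Since $h\ge0$ and $\f$ is arbitrary, $h$ vanishes a.e. in the subsets $\{u>\psi^+\}$ and $\{u=0\}$ of
$\Omega$. As $u\ge0$, these two sets cover $\{u>\psi\}$.
\QED

\begin{Remark}
\label{R:ac}
{\rm The proof of $iii)$ uses only $A1)$ and $0\le h\le\Ds u$. Hence, under $A1)$ alone, the
absolutely continuous part of the measure $\Ds u-f$ vanishes a.e. in $\{u>\psi\}$.}
\end{Remark}

\begin{Remark}
\label{R:printed}
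{\rm Consider the statement printed in \cite{MNS}, in which $g=(\Ds\psi_f-f)^+$ is assumed to be in
$L^p_{\rm loc}(\Omega)$ and is claimed to bound $\Ds u-f$.

Let $\Omega$ be a ball, $0\le f\in L^2(\Omega)$ and $\psi=2\omega_f$. Then $\omega_f\ge0$, by the
argument for (\ref{eq:positive}). So $\psi_f=\omega_f$ and $\Ds\psi_f-f=0$, and the printed hypotheses
hold with $p=\infty$. The solution is $u=2\omega_f$, since
$$
\langle\Ds(2\omega_f)-f,v-2\omega_f\rangle=\int_\Omega f\,(v-\psi)\,dx\ge0\qquad\forall v\in K^s_\psi .
$$
Thus $\Ds u-f=f$. The printed $ii)$ fails unless $f=0$, and the printed $i)$ fails if $f$ is not
locally bounded. The bound in Theorem \ref{T:1} is an equality in this example.

On the other hand, suppose that the printed hypotheses hold and that $f\le k$ for some nonnegative
$k\in L^p_{\rm loc}(\Omega)$. Then $\Ds\psi_f\le g+k$, so Theorem \ref{T:1} applies and gives $i)$,
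$iii)$ and $0\le\Ds u-f\le g+k$. For $f\le0$ this is exactly the printed statement. For arbitrary
$f$, the printed $iii)$ holds in the sense of Remark \ref{R:ac}.}
\end{Remark}

\noindent{\bf Proof of Theorem \ref{T:2}}\\
By Lemma \ref{L:linear}, $\omega_f$ is continuous on $\R^n$, and therefore it vanishes on
$\partial\Omega$. So $\psi-\omega_f$ satisfies the same hypotheses as $\psi$, and we assume $f=0$.
By (\ref{eq:positive}) we have $u\in K^s_{\psi^+}\subset K^s_\psi$, hence $u$ solves
$\mathcal P(\psi^+,0)$.

The function $\psi^+$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$, so it is a
uniform limit of functions $\Psi_k\in C^\infty_0(\Omega)$. Let $u_k$ solve $\mathcal P(\Psi_k,0)$.
By (\ref{eq:positive}) and Theorem \ref{T:measure} with $\Psi=\Psi_k$,
$$
0\le\Ds u_k\le\|\Ds\Psi_k\|_\infty\quad\text{in $\Omega$}.
$$
Thus $\Ds u_k$ agrees on $C^\infty_0(\Omega)$ with a function $h_k\in L^\infty(\Omega)$. In a Lipschitz
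domain $C^\infty_0(\Omega)$ is dense in $\Ht$ \cite[Theorem 1.4.2.2]{Gr}, so $u_k=\omega_{h_k}$, which
is continuous on $\R^n$ by Lemma \ref{L:linear}. By Lemma \ref{L:psi}, $u_k\to u$ in
$L^\infty(\R^n)$, and therefore $u\in C^0(\R^n)$.

The set $U=\{x\in\Omega~|~u(x)>\psi(x)\}$ is now open. If $\f\in C^\infty_0(U)$, then
$u+t\f\in K^s_\psi$ for small $t$ of either sign, whence $\langle\Ds u,\f\rangle=0$. Together with
(\ref{eq:positive}), this gives (\ref{eq:problem}).
\QED

\end{document}
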